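\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lu}{\mathbf{L}^1}
\newcommand{\no}[1]{\|#1\|_{1}}
\newcommand{\nb}[1]{\|#1\|_{\BV}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tl}{\tilde\lambda}

\title{Balance Laws with a Moving Characteristic Boundary\\ and without Genuine Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove existence, uniqueness and $\Lu$ stability of small $\BV$ solutions to initial boundary value problems for $n\times n$ strictly hyperbolic balance laws with a non local source. The fields need not be genuinely nonlinear or linearly degenerate, and the boundary may be characteristic. With the Dubois--LeFloch condition, the boundary is an arbitrary Lipschitz curve. Solutions depend Lipschitz continuously on the boundary in the $\mathbf W^{1,1}$ norm. In the uniform norm this is false in general: for boundaries with $\BV$ speed the dependence is H\"older continuous, with optimal exponent $1/2$.

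\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L50, 35L65.
\end{abstract}

\section{Introduction}

We study the initial boundary value problem (IBVP)
\begin{equation}\label{eq:BL}
\left\{\begin{array}{l@{\qquad}l}
\partial_tu+\partial_xf(u)=G(u)&x>\gamma(t)\\
b\bigl(u(t,\gamma(t))\bigr)=g(t)&t\ge0\\
u(0,x)=u_o(x)&x\ge\gamma(0)
\end{array}\right.
\end{equation}
for a strictly hyperbolic $n\times n$ system. The source $G$ may be non local, and $b$ has $n-\ell$ components.

Colombo and Guerra~\cite[Theorem~3.2]{CG} proved that~\eqref{eq:BL} generates a unique Lipschitz process under two structural assumptions. The first is that every field is genuinely nonlinear or linearly degenerate. The second is that the boundary is non characteristic: $\lambda_\ell+c\le\dot\gamma\le\lambda_{\ell+1}-c$. Theorem~\ref{thm:main} below removes the first assumption and the upper bound in the second. It also allows $\ell=0$, and then the lower bound disappears as well, so that $\dot\gamma$ may touch or cross every characteristic speed any number of times. The boundary condition is understood in the sense of Dubois and LeFloch~\cite{DL}, which reduces to the usual one on a non characteristic boundary. Uniqueness is proved for individual admissible solutions of small variation.

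For characteristic boundaries, existence is due to Amadori~\cite{A}. Continuous dependence was proved for $2\times2$ systems by Amadori and Colombo~\cite{AC}; see~\cite{CR} for Temple systems. The $n\times n$ stability results~\cite{CG,DM} require a non characteristic boundary. Except in the Temple case, these works assume genuine nonlinearity or linear degeneracy. A different boundary condition, defined by viscous layers at a fixed boundary, is treated by Ancona and Bianchini~\cite{AB} for general fluxes and identity viscosity. For physical viscosities, see the existence theorem~\cite{AMS} and the stability theorem~\cite{KMOV} for isentropic gas dynamics. To our knowledge, stability under the Dubois--LeFloch condition at a characteristic boundary was not known for general systems with $n\ge3$, even with genuinely nonlinear fields.

One conclusion of~\cite{CG} does not survive: Lipschitz dependence on $\gamma$ in the uniform norm. We recover it for non characteristic boundaries and all fluxes, and we disprove it in general in Proposition~\ref{prop:example}.

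Most of the work concerns the problem with a prescribed source,
\begin{equation}\label{eq:H}
\left\{\begin{array}{l@{\qquad}l}
\partial_tu+\partial_xf(u)=H(t,x)&x>\gamma(t)\\
b\bigl(u(t,\gamma(t))\bigr)=g(t)&t\ge0\\
u(0,x)=u_o(x)&x\ge\gamma(0).
\end{array}\right.
\end{equation}
We approximate it by solving the Cauchy problem and repeatedly resetting the solution to a constant on the left of the boundary. Such cuts are known not to increase Glimm type functionals, see~\cite{BM}. What we need is an $\Lu$ Lipschitz constant independent of their number. To obtain it, we realize each cut by a compressive drift $a$ in the equation $u_t+(Df(u)+a)u_x=\eps u_{xx}$ and prove estimates independent of $a$. The viscous strategy and the transversal and area estimates come from Bianchini and Bressan~\cite{BB}. Their center manifolds are replaced here by a frame solving a Riccati equation in $x$, a classical device for decoupling linear ordinary differential equations, cf.~\cite{Cop}. The uniqueness proof adapts the local comparison argument of~\cite[Chapter~9]{B} and the Lebesgue point argument of~\cite{BDL,BG}.

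Sections~\ref{sec:H} and~\ref{sec:G} state the results on~\eqref{eq:H} and~\eqref{eq:BL}. Sections~\ref{sec:proofs} and~\ref{sec:source} prove them.

\section{The IBVP with a Prescribed Source}\label{sec:H}

We write $\no{\cdot}$ for the $\Lu$ norm in space and $\nb{v}=\sup|v|+\tv(v)$. Functions of one variable with bounded variation are taken right continuous. Fix $\ell\in\{0,\dots,n-1\}$ and positive numbers $c,\Lambda$. Our assumptions are:
\begin{description}
\item[($\boldsymbol f$)] $f$ is smooth near $0\in\R^n$, and $Df(0)$ has real eigenvalues $\lambda_1<\dots<\lambda_n$, with eigenvectors $e_1,\dots,e_n$.
\item[($\boldsymbol\gamma$)] $\gamma$ is Lipschitz with $|\dot\gamma|\le\Lambda$. If $\ell\ge1$, then $\dot\gamma\ge\lambda_\ell+c$ a.e.
\item[($\boldsymbol b$)] $b$ is a $\mathbf C^1$ map into $\R^{n-\ell}$ defined near $0$, $b(0)=0$, and $Db(0)$ is invertible on the span of $e_{\ell+1},\dots,e_n$.
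\item[($\boldsymbol H$)] $H\in\mathbf L^\infty([0,T];\Lu(\R;\R^n))$ and $\tv(H(t))$ is bounded.
\end{description}
We call $\gamma$ \emph{non characteristic} if, in addition, $\dot\gamma\le\lambda_{\ell+1}-c$.

Let $R(u_l,u_r)(x/t)$ be the Liu admissible solution of the Riemann problem with small states $u_l,u_r$, see~\cite{BB}. Let $\mathcal B$ be a sufficiently small ball centered at $0$, depending only on $f,b,c,\Lambda$.

\begin{definition}\label{def:sol}
A map $u\in\mathbf C^0([0,T];\Lu(\R;\R^n))$ with $\sup_t\tv(u(t))<\infty$ solves~\eqref{eq:H} if
\begin{enumerate}
\item $u=0$ for $x<\gamma(t)$, and $u(0,x)=u_o(x)$ for $x>\gamma(0)$;
\item $u$ is a weak solution for $x>\gamma(t)$ and, for a.e.~$t$, its approximate jumps at points $(t,x)$ with $x>\gamma(t)$ are Liu admissible;
\item for a.e.~$t$ there is $m\in\mathcal B$ with $b(m)=g(t)$ such that $R\bigl(m,u(t,\gamma(t)+)\bigr)$ has no waves of the families $1,\dots,\ell$ and no waves of speed greater than $\dot\gamma(t)$.
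\end{enumerate}
\end{definition}

For small solutions and non characteristic $\gamma$, condition~3 says that $b(u(t,\gamma(t)+))=g(t)$, as in~\cite{CG}. For $\ell=0$ and $b(u)=u$ it is the condition of~\cite{A,AC,DL}.

\begin{theorem}\label{thm:H}
Assume~($\boldsymbol f$) and~($\boldsymbol b$). There are positive $\delta,\delta_1,L$, depending only on $f,b,c,\Lambda$, with the following properties. Let $T>0$, let~($\boldsymbol\gamma$) and~($\boldsymbol H$) hold, let $u_o\in\Lu(\R;\R^n)$, and suppose that
\[
M:=\tv(u_o)+\nb g+\int_0^T\tv(H(t))\,dt\le\delta.
\]
\begin{enumerate}[1)]
\item Problem~\eqref{eq:H} has exactly one solution with $\sup_t\tv(u(t))\le\delta_1$. It satisfies $\tv(u(t))\le LM$ and, for $s\le t$,
\[
\no{u(t)-u(s)}\le LM(t-s)+\int_s^t\no{H}.
\]
\item If $\bar u$ corresponds to a second set $(\bar u_o,\bar g,\bar H,\bar\gamma)$ of such data, then
\begin{equation}\label{eq:Lip}
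\no{u(t)-\bar u(t)}\le L\Bigl\{\no{u_o-\bar u_o}+\int_0^t\bigl(|g-\bar g|+\no{H-\bar H}\bigr)+d_t(\gamma,\bar\gamma)\Bigr\},
\end{equation}
where $d_t(\gamma,\bar\gamma)=|\gamma(0)-\bar\gamma(0)|+\int_0^t|\dot\gamma-\dot{\bar\gamma}|$.
\item Let $\rho=\sup_{[0,t]}|\gamma-\bar\gamma|$. If both curves are non characteristic, $d_t$ can be replaced in~\eqref{eq:Lip} by $\rho$. If $\dot\gamma-\dot{\bar\gamma}\in\BV$, it can be replaced by
\[
\rho+\sqrt{t\,\rho\,\tv(\dot\gamma-\dot{\bar\gamma})}\,.
\]
\item If curves $\gamma^\nu$ satisfying~($\boldsymbol\gamma$) converge uniformly to $\gamma$ and the other data are fixed, the corresponding solutions converge to $u$ in $\mathbf C^0([0,T];\Lu)$.
\end{enumerate}
\end{theorem}

The lower bound left in~($\boldsymbol\gamma$) when $\ell\ge1$ is needed. Take $u^1_t=0$, $u^2_t+u^2_x=0$, $b(u)=u^2-u^1$, $g=0$ and $\gamma(t)=ct$. Reflection at the boundary multiplies the $\Lu$ norm by $(1-c)/c$.

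The estimates with respect to $\gamma$ are sharp in the following sense.

\begin{proposition}\label{prop:example}
Let $n=3$, $\ell=0$, $b(u)=u$, $H=0$ and $T=1$. There is a polynomial flux satisfying~($\boldsymbol f$) such that, for every small $\delta>0$, one can find $u_o$ and sequences $g_N,\gamma_N,\bar\gamma_N$ with
\[
\tv(u_o)+\nb{g_N}+\nb{\dot\gamma_N}+\nb{\dot{\bar\gamma}_N}\le\delta
\]
and with the following property. The solutions $u_N,\bar u_N$ with the same data $u_o,g_N$ and boundaries $\gamma_N,\bar\gamma_N$ satisfy, as $N\to\infty$,
\[
\no{u_N(1)-\bar u_N(1)}\asymp d_1(\gamma_N,\bar\gamma_N)\asymp\sup|\gamma_N-\bar\gamma_N|^{1/2}\asymp1/N .
\]
\end{proposition}

We do not know whether the exponent $1/2$ holds for all pairs of Lipschitz curves. Without a bound on $\tv(\dot\gamma-\dot{\bar\gamma})$, our only general result in the uniform norm is the continuity in~4).

\section{The IBVP with a Non Local Source}\label{sec:G}

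The assumption on the source is that of~\cite{CG}. Let $\mathcal U_\delta=\{u\in\Lu(\R;\R^n):\tv(u)\le\delta\}$.
\begin{description}
\item[($\boldsymbol G$)] For some $\delta_o>0$ and $L_1,L_2\ge0$, the map $G\colon\mathcal U_{\delta_o}\to\Lu(\R;\R^n)$ satisfies
\[
\no{G(u)-G(w)}\le L_1\no{u-w},\qquad\tv(G(u))\le L_2 .
\]
\end{description}
A solution to~\eqref{eq:BL} is a map with values in $\mathcal U_{\delta_o}$ that solves~\eqref{eq:H} with $H(t)=G(u(t))$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume~($\boldsymbol f$), ($\boldsymbol b$), ($\boldsymbol\gamma$) and~($\boldsymbol G$). There are positive $\delta,\delta_1,L$, depending only on $f,b,c,\Lambda,\delta_o$, such that the following holds whenever $u_o\in\Lu$ and
\[
\tv(u_o)+\nb g+L_2T\le\delta .
\]
\begin{enumerate}[i)]
\item Problem~\eqref{eq:BL} has exactly one solution on $[0,T]$ with values in $\mathcal U_{\delta_1}$. It takes values in $\mathcal U_{L\delta}$ and is Lipschitz continuous from $[0,T]$ to $\Lu$.
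\item If $\bar u$ corresponds to $(\bar u_o,\bar g,\bar G,\bar\gamma)$ satisfying the same assumptions, then
\begin{multline*}
\no{u(t)-\bar u(t)}\le Le^{LL_1t}\Bigl\{\no{u_o-\bar u_o}+d_t(\gamma,\bar\gamma)\\
+\int_0^t\bigl(|g-\bar g|+\no{G(\bar u)-\bar G(\bar u)}\bigr)\Bigr\}.
\end{multline*}
\item Statements 3) and 4) of Theorem~\ref{thm:H} hold for~\eqref{eq:BL}, with the estimate in~ii) in place of~\eqref{eq:Lip}.
\end{enumerate}
\end{theorem}

The initial time can be any $t_o\in[0,T]$. By uniqueness, and after reducing $\delta$, the solutions form a Lipschitz process on the sets of states reached from small data. Under the assumptions of~\cite{CG}, they are the solutions constructed there.

\section{Proofs for Section~\ref{sec:H}}\label{sec:proofs}

Set $\lambda_0=-\infty$ and choose $\mu\in\,]\lambda_\ell,\lambda_{\ell+1}[$ below all the speeds allowed by~($\boldsymbol\gamma$). After replacing $x$ by $x-\mu t$ and changing the unknown linearly, we may assume that
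\[
A(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad\lambda_\ell<0<\lambda_{\ell+1},\qquad\dot\gamma\ge0,
\]
where $A=Df$. Let $\Pi u=(u^1,\dots,u^\ell)$, with $\Pi=0$ if $\ell=0$. By~($\boldsymbol b$), the map $u\mapsto(\Pi u,b(u))$ has a $\mathbf C^1$ inverse $\Theta$ near $0$. Constants $C$ and smallness thresholds depend only on $f,b,c,\Lambda$, unless otherwise stated.

We use three known facts on the Cauchy problem for data with small $\nb{\cdot}$.
\begin{description}
\item[(S1)] \cite[Theorem~1, Sections~12--13]{BB}. The semigroups $\cS^\eps$ of $u_t+f(u)_x=\eps u_{xx}$ are $\Lu$ Lipschitz in the data, uniformly in $\eps$ and $t$. As $\eps\to0$, $\cS_t^\eps v-\cS_tv\to0$ locally in $\Lu$, and in $\Lu(\R)$ if $v$ is constant near $\pm\infty$. The limit $\cS$ is an $\Lu$ Lipschitz semigroup of Liu admissible weak solutions, with finite propagation speed.
\item[(S2)] \cite[Section~14]{BB}. If $|u_l|+|u_r|\le r$, then $R(u_l,u_r)$ consists of $n$ fans. The $k$-th has speeds $\lambda_k+O(r)$ and total jump $\sigma_k(e_k+O(r))$, and is absent if $\sigma_k=0$.
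\item[(S3)] \cite{BDL}. Every $\Lu$ continuous, Liu admissible weak solution with uniformly small variation is a trajectory of $\cS$.
\end{description}
The last result is stated in~\cite{BDL} for integrable solutions. It extends to solutions that are constant near $\pm\infty$ by attaching Riemann solutions far away. We fix $\beta$ larger than the propagation speed, the Lipschitz constant of $f$ near $0$, and all admissible values of $\dot\gamma$.

\medskip
We begin with scalar equations with unit viscosity and a slowly varying drift. Let $K\ge1$, let $t\in[0,T']$ with $T'\le K/\eps$, and let $a(t,x)$ be smooth, with
\begin{equation}\label{eq:a}
a_x\le0,\qquad|a|\le K,\qquad|\nabla_{t,x}a|\le K\eps,\qquad|\nabla^2_{t,x}a|\le K\eps^2 .
\end{equation}
Fix $\alpha>0$ with $4\alpha\le\lambda_{k+1}-\lambda_k$ for all $k$. Let $\tl_k(t,x)$ be smooth functions with bounded derivatives such that
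\begin{equation}\label{eq:speeds}
|\tl_k-\lambda_k|\le\alpha/4,\qquad|\partial_x\tl_k|\le1 .
\end{equation}
Consider a smooth function $z$ that vanishes near $t=0$ and decreases rapidly in $x$ with all its derivatives. Assign to it a family $k$ and a type $\iota\in\{0,1\}$. With $\tl=\tl_k$, put
\begin{gather*}
\hat z=\tl z-z_x,\qquad z^*=\hat z+az,\qquad\cL z=z_t+\bigl((\tl+a)z\bigr)_x-z_{xx}-\iota a_xz,\\
\varphi_z=\cL z,\qquad\psi_z=\tl_tz+\tl_xz^*+\tl\varphi_z-\partial_x\varphi_z,\qquad
N(z)=\iint(|\varphi_z|+|\psi_z|)\,dx\,dt .
\end{gather*}
Differentiation gives
\begin{align}
\cL z^*&=\psi_z+a\varphi_z+a_tz+a_xz^*-\iota a_{xx}z,\label{eq:star}\\
\cL\hat z&=\psi_z+(a_xz)_x-\iota a_{xx}z.\label{eq:hat}
\end{align}

\begin{lemma}\label{lem:scalar}
Let $z$ be of family $j$ and of either type, and let $v$ be of family $i$ and type $0$. Set
\[
W(t,x,y)=z^*(t,x)\,v(t,y)-z(t,x)\,v^*(t,y).
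\]
If $\eps\le\eps_0(K)$, then $\sup_t(\no z+\no{\hat z})\le CN(z)$ and
\[
\iint|W(t,x,x)|\,dx\,dt+\iiint e^{-\alpha|x-y|}\bigl(|W|+|\nabla_{x,y}W|\bigr)\,dx\,dy\,dt\le CN(z)N(v),
\]
with $C$ independent of $K$.
\end{lemma}

\begin{proof}
Write $\cN=N(z)N(v)$. Constants $C_K$ may depend on $K$, and $o(1)$ refers to $\eps\to0$ with $K$ fixed.

\emph{Step 1: bounds on $z$ and $\hat z$.} Kato's inequality $\cL|z|\le|\cL z|$ and $a_x\le0$ give
\begin{equation}\label{eq:kill}
\no{z(t)}+\iota\int_0^t\!\!\int|a_xz|\le N(z).
\end{equation}
Let $e=e_z$ solve $\cL e=(a_xz)_x$ with $e(0)=0$. The function $\Psi(z,e)=(\eps z^2+e^2)^{1/2}$ is convex and homogeneous of degree one. Regularizing it at the origin, as in the proof of Kato's inequality, we find
\[
\frac d{dt}\int\Psi\le\int\bigl(\Psi_z\varphi_z-a_xz\,(\Psi_e)_x-Q\bigr),
\qquad Q=D^2\Psi\bigl((z_x,e_x),(z_x,e_x)\bigr).
\]
By Cauchy--Schwarz, $|(\Psi_e)_x|\le(\Psi_{ee}Q)^{1/2}$. Also $|\Psi_z|\le\sqrt\eps$ and $|z|\Psi_{ee}\le\eps^{-1/2}$. The right hand side is therefore at most $\sqrt\eps\,\no{\varphi_z}+K^2\eps^{3/2}\no z$, so that
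\begin{equation}\label{eq:e}
\sup_t\no{e_z}\le C_K\sqrt\eps\,N(z).
\end{equation}
By~\eqref{eq:hat}, $z^\circ=\hat z-e_z$ satisfies $\iint|\cL z^\circ|\le2N(z)$. This proves the first assertion.

\emph{Step 2: the diagonal when $i=j$.} This is the area estimate of~\cite[Section~8]{BB}. Write $(z\otimes v)(x,y)=z(x)v(y)$ and $B=\bigl((\tl_j+a)(x),(\tl_i+a)(y)\bigr)$. Let $P=z\otimes v-v\otimes z$. By~\eqref{eq:kill}, $P_t+\operatorname{div}(BP)-\Delta P$ has space-time $\Lu$ norm at most $C\cN$. On the diagonal, $P=0$ and $|(\partial_x-\partial_y)P|=2|z_xv-zv_x|=2|W|$. Kato's inequality on the half plane $x>y$, with its boundary term, gives $\iint|W(t,x,x)|\le C\cN$.

\emph{Step 3: the weighted bound on $W$.} Let $\xi=x-y$, $[a]=a(x)-a(y)$ and
\[
\cL_2=\partial_t+\operatorname{div}(B\,\cdot)-\Delta-\iota a_x(x).
\]
From~\eqref{eq:star},
\begin{align*}
\cL_2W-a_x(x)W={}&\psi_z\otimes v-z\otimes\psi_v+\hat z\otimes\varphi_v-\varphi_z\otimes\hat v
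+[a](\varphi_z\otimes v+z\otimes\varphi_v)\\
&+\bigl([a_t]-\iota a_{xx}(x)\bigr)z\otimes v+[a_x]\,z\otimes v^* .
\end{align*}
For $|\xi|\le\eps^{-3/4}$ we have $|[a]|\le K\eps^{1/4}$ and $|[a_t]|,|[a_x]|\le K\eps^{5/4}$. Hence
\begin{equation}\label{eq:near}
\iiint_{|\xi|\le\eps^{-3/4}}|\cL_2W-a_x(x)W|\le C\cN,\qquad
\iiint(|W|+|\cL_2W|)\le\frac{C_K}{\eps}\,\cN .
\end{equation}
Far from the diagonal we use $Y=z^\circ\otimes v-z\otimes v^\circ$ in place of $W$. It satisfies
\begin{gather}
\sup_t\no Y+\iiint|\cL_2Y|\le C\cN,\label{eq:Y}\\
|W-Y|\le K\eps|\xi|\,|z\otimes v|+|e_z\otimes v|+|z\otimes e_v|.\label{eq:WY}
\end{gather}

Define a bounded weight $\kappa(\xi)\ge0$ as follows. If $i=j$, let $\kappa=1-e^{-\alpha|\xi|}$. If $j>i$, let $\kappa=e^{-\alpha\xi}$ for $\xi\ge0$ and $\kappa=(3-e^{\alpha\xi})/2$ for $\xi\le0$. If $j<i$, reflect this last function. The relative speed $q=\tl_j(x)-\tl_i(y)+[a]$ is within $\alpha$ of $\lambda_j-\lambda_i$ for $|\xi|\le\eps^{-3/4}$. In that region, with $\delta_{\xi=0}$ the Dirac mass,
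\begin{equation}\label{eq:weight}
q\kappa'+2\kappa''\le-\alpha^2e^{-\alpha|\xi|}+
\begin{cases}4\alpha\,\delta_{\xi=0}&i=j,\\-\alpha\,\delta_{\xi=0}&i\ne j.\end{cases}
\end{equation}
Let $\zeta(\xi)\in[0,1]$ be a fixed smooth function of $\log|\xi|/|\log\eps|$, equal to $1$ for $|\xi|\le\eps^{-2/3}$ and to $0$ for $|\xi|\ge\eps^{-3/4}$. Test Kato's inequality for $W$ with $\kappa\zeta$, test that for $Y$ with $\kappa(1-\zeta)$, and add. The zero order terms containing $a_x(x)$ have a favorable sign. By~\eqref{eq:near} and~\eqref{eq:Y},
\[
0\le C\cN+\iiint\bigl(\zeta|W|+(1-\zeta)|Y|\bigr)(q\kappa'+2\kappa'')+\iiint|Z|\,|W-Y|,
\]
where $Z=q\kappa\zeta'+4\kappa'\zeta'+2\kappa\zeta''$. The function $Z$ vanishes for $|\xi|\le\eps^{-2/3}$, and $|Z|\le C_K/(|\xi|\,|\log\eps|)$. By~\eqref{eq:e} and~\eqref{eq:WY}, the last integral is at most
\[
C_K\bigl(|\log\eps|^{-1}+\eps^{1/6}\bigr)\cN=o(1)\cN .
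\]
The term with $(1-\zeta)|Y|$ is also $o(1)\cN$, because $\kappa'$ and $\kappa''$ decay exponentially. So is $\iiint(1-\zeta)e^{-\alpha|\xi|}|W|$. Now~\eqref{eq:weight}, together with Step~2 when $i=j$, gives both the diagonal and the weighted bound on $|W|$.

\emph{Step 4: the gradient.} Extend $W$ by zero to $t<0$. The field $B$ has spatial Lipschitz constant at most $2$. Let $Q_r$ be a backward cylinder of radius and duration $r$ around a trajectory of $B$. In coordinates that follow this trajectory, the drift is bounded and Lipschitz in space on $Q_2$, independently of $K$. The interior parabolic estimate
\[
\int_{Q_1}|\nabla W|\le C\int_{Q_2}(|W|+|\cL_2W|)
\]
therefore holds. (Apply Duhamel's formula for the heat equation with two nested cutoffs. The first application bounds $W$ locally in $\Lu_t\mathbf W^{1/2,1}$, and the second in $\Lu_t\mathbf W^{1,1}$.) Cover $[0,T']\times\R^2$ by cylinders $Q_1$ such that the corresponding $Q_2$ have bounded overlap. On a cylinder meeting $|\xi|\le\eps^{-2/3}$ we have $|q|\le C$, so $e^{-\alpha|\xi|}$ varies by a bounded factor. These cylinders contribute at most $C\cN$, by Step~3 and~\eqref{eq:near}. The others contribute $o(1)\cN$, by the second bound in~\eqref{eq:near}.
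\end{proof}

We apply this to the viscous system and its linearization,
\begin{align}
u_t+(A(u)+a)u_x&=\eps u_{xx}+S,&u(0)&=0,\label{eq:visc}\\
h_t+\bigl((A(u)+a)h\bigr)_x&=\eps h_{xx}+\iota a_xh+s,&h(0)&=0.\label{eq:lin}
\end{align}
The derivative $u_x$ solves~\eqref{eq:lin} with $\iota=0$ and $s=S_x$. If $S$ depends on a parameter $\theta$, then $\partial_\theta u$ solves it with $\iota=1$ and $s=\partial_\theta S$.

\begin{proposition}\label{prop:visc}
Let $a,S,s$ be smooth on $[0,T]\times\R$ and vanish near $t=0$. Assume that $a_x\le0$, that $a_x$ and $S_x$ have compact support, and that $s$ and its derivatives decrease rapidly in $x$. Let $\int_0^T\nb S\,dt\le D$ with $D>0$ small. For $\eps$ sufficiently small, depending on $a,S,T,D$, the solution of~\eqref{eq:visc} exists on $[0,T]$ and
\begin{equation}\label{eq:BVvisc}
\nb{u(t)}+\eps\no{u_{xx}(t)}\le CD .
\end{equation}
There are a basis $r_k(t,x)=e_k+O(D)$, with dual basis $l_k$, and speeds $\tl_k=\lambda_k+O(D)$ with the following property. If $h=\sum h_kr_k$ solves~\eqref{eq:lin} and $E=\int_0^T(\no s+\eps\no{s_x})\,dt$, then
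\begin{gather}
\partial_th_k+\partial_x\bigl((\tl_k+a)h_k\bigr)=\eps\partial_x^2h_k+\iota a_xh_k+\varphi_k,\label{eq:comp}\\
\no{h(t)}\le CE,\qquad\iint|\varphi_k-l_k\cdot s|\le CDE .\label{eq:small}
\end{gather}
The constants and the threshold for $D$ do not depend on $a$ or $T$.
\end{proposition}

\begin{proof}
Rescale $(t,x)$ so that the viscosity is $1$, multiplying $S,h,s$ by $\eps,\eps,\eps^2$. This preserves $D$ and $\no h$, turns $E$ into $\int(\no s+\no{s_x})\,dt$, and gives~\eqref{eq:a} for some $K$. We work on a time interval $[0,T']$ on which $|u|+|u_x|$ stays below a small fixed constant.

For each $t$ and $k$, let $r_k$ be the bounded solution near $e_k$ of
\begin{equation}\label{eq:Ric}
\partial_xr_k=A(u)r_k-\tl_kr_k,\qquad\tl_k:=(A(u)r_k)^k,\qquad(r_k)^k=1,
\end{equation}
where superscripts denote components. For $j\ne k$, the operator $\partial_x-(\lambda_j-\lambda_k)$ is inverted on bounded functions by a kernel bounded by $e^{-4\alpha|x|}$. The remaining terms in~\eqref{eq:Ric} are $O(|u|)$, as are their derivatives in $r_k$. The contraction principle thus gives $r_k=e_k+O(\sup|u|)$, smooth in $(t,x)$, and~\eqref{eq:speeds} holds.

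By~\eqref{eq:Ric}, $(A+a)h-h_x=\sum h_k^*r_k$. Write $u_x=\sum v_ir_i$, so that $u_t=S-\sum v_i^*r_i$. Let $W_{ki}$ be the function of Lemma~\ref{lem:scalar} for the pair $(h_k,v_i)$, and define
\begin{align*}
F_k(x,y)&=h_k(x)\,\partial_tr_k(y)+h_k^*(x)\,\partial_xr_k(y),\\
U_k(x,y)&=h_k(x)\,u_t(y)+h_k^*(x)\,u_x(y)=h_k(x)S(y)+\sum_iW_{ki}(x,y)r_i(y).
\end{align*}
Substituting in~\eqref{eq:lin} and differentiating the definition of $\tl_k$, we obtain
\begin{equation}\label{eq:sources}
\begin{aligned}
\varphi_k&=l_k\cdot\Bigl(s-\sum_jF_j(x,x)\Bigr),\\
h_k\partial_t\tl_k+h_k^*\partial_x\tl_k&=\bigl(D^2f(u)(U_k(x,x),r_k)+A(u)F_k(x,x)\bigr)^k .
\end{aligned}
\end{equation}
Now differentiate~\eqref{eq:Ric} in time and in space. For fixed $(t,x)$, the function $F_k(x,\cdot)$ is bounded, has zero $k$-th component, and solves
\[
\partial_yF_k=(A(0)-\lambda_k)F_k+\mathcal M(y)F_k+\mathcal P(y)U_k,
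\qquad|\mathcal M|\le C\sup|u|,\quad|\mathcal P|\le C .
\]
A Neumann series gives
\[
|F_k(x,y)|\le C\int e^{-\alpha|y-y'|}|U_k(x,y')|\,dy' .
\]
The same bound relates $\partial_xF_k$ to $\partial_xU_k$, and $|\partial_yF_k|\le C(|F_k|+|U_k|)$. Put $N_h=\sum N(h_k)$ and $N_v=\sum N(v_i)$. Lemma~\ref{lem:scalar} gives $\no{h_k}+\no{\partial_xh_k}\le CN_h$, and then
\begin{equation}\label{eq:F}
\sum_k\iint\bigl(|F_k|+|\nabla_{x,y}F_k|+|U_k|\bigr)(t,x,x)\,dx\,dt\le C(N_v+D)N_h .
\end{equation}
Since $\partial_xl_k$ is bounded, \eqref{eq:sources} and~\eqref{eq:F} control every term of $\varphi_{h_k}$ and $\psi_{h_k}$. Thus
\[
N_h\le CE+C(N_v+D)N_h .
\]
For $h=u_x$ and small $\eps$ we have $E\le2D$. The quantity $N_v$ is continuous in $T'$ and vanishes at $T'=0$, so $N_v\le CD$. Lemma~\ref{lem:scalar}, the identity $u_{xx}=Au_x-\sum\hat v_ir_i$ and the bound $|u(t,+\infty)|\le D$ give~\eqref{eq:BVvisc}. In particular $|u|+|u_x|\le CD$, so the solution continues to the whole interval. For general $h$ we now get $N_h\le CE$, and~\eqref{eq:small} follows from~\eqref{eq:sources} and~\eqref{eq:F}.
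\end{proof}

We next introduce the \emph{reset scheme}. Let $t_i=i\tau$, $\gamma_0\le\dots\le\gamma_I$ and $\omega_0,\dots,\omega_I\in\R^n$, and let $s_i\in\Lu\cap\BV$ vanish for $x<\gamma_i$. Starting from $u(0-)=0$, set
\begin{equation}\label{eq:scheme}
u(t_i,x)=\begin{cases}\omega_i&x<\gamma_i,\\u(t_i-,x)+s_i(x)&x\ge\gamma_i,\end{cases}
\qquad u(t)=\cS_{t-t_i}u(t_i)\quad\text{on }[t_i,t_{i+1}[\,.
\end{equation}
The flux $f$ is invertible near $0$. For $t\in\,]t_i,t_{i+1}[$ we define the state $m(t)$ by requiring that $f(m(t))$ be the flux through $x=\gamma_i$:
\begin{equation}\label{eq:m}
\frac d{dt}\int_{-\infty}^{\gamma_i}(u-\omega_i)\,dx=f(\omega_i)-f(m(t)).
\end{equation}

\begin{proposition}\label{prop:reset}
Let $\omega_{-1}=0$ and $D_s=\sum\tv(s_i)$, and suppose that $D_s+\sum|\omega_i-\omega_{i-1}|\le D$ with $D$ small. Then~\eqref{eq:scheme} is well defined on $[0,t_{I+1}[$, and the following estimates hold uniformly in $I$, $\tau$ and the $\gamma_i$.
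\begin{enumerate}[(a)]
\item $\nb{u(t)}+\nb m\le CD$ and $\nb{\Pi m}\le C(D_s+D^2)$.
\item Let $(\bar s_i,\bar\omega_i)$ satisfy the same assumptions, with the same $\gamma_i$. Put $E_s=\sum\no{s_i-\bar s_i}$ and $E=E_s+\tau\sum|\omega_i-\bar\omega_i|$. Then, for $t\in[t_i,t_{i+1}[$,
\[
\int_{\gamma_i}^\infty|u-\bar u|(t,x)\,dx\le CE,\qquad\int_0^{t_{I+1}}|\Pi m-\Pi\bar m|\le C(E_s+DE).
\]
\item If $\Gamma$ is Lipschitz, $0\le\dot\Gamma\le\lambda_{\ell+1}-c$ and $\Gamma(t_i)\ge\gamma_i$, then for all $\rho>0$
\[
\int_0^{t_{I+1}}\tv\bigl(u(t);\,]\Gamma(t),\Gamma(t)+\rho[\,\bigr)\,dt\le CD\rho .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: resets as compressions.} Fix a small $\eta>0$ and let $X_i=\gamma_i-2\eta$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $]-\infty,-\eta]$ and $\chi=0$ on $[0,\infty[$. Choose $s_i^\eta\in\mathbf C_c^\infty(]\gamma_i,\infty[)$ with $\tv(s_i^\eta)\le\tv(s_i)$ and $s_i^\eta\to s_i$ in $\Lu$. Let $\Phi_0$ be the identity. For $i\ge1$ choose a smooth $\Phi_i$ with $0<\Phi_i'\le1$, with $\Phi_i'=1$ near $-\infty$, and such that
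\begin{gather*}
\Phi_i(x)=x\ \text{ for }x\ge\gamma_i,\qquad\Phi_i(-1/\eta)\ge\gamma_i-4\eta,\\
\Phi_i(x)=x+\gamma_i-\gamma_{i-1}\ \text{ for }|x-X_{i-1}|\le\eta .
\end{gather*}
Define $u^\eta$ as in~\eqref{eq:scheme}, but with
\[
u^\eta(t_i)=u^\eta(t_i-)\circ\Phi_i^{-1}+s_i^\eta+(\omega_i-\omega_{i-1})\chi(\cdot-X_i).
\]
By finite propagation speed, this equals $\omega_i$ for $x<\gamma_i-4\eta$. It equals $u^\eta(t_i-)+s_i^\eta$ for $x>\gamma_i$. Once we know that $\nb{u^\eta(t)}\le CD$, (S1) and induction on $i$ give $\no{u^\eta(t)-u(t)}\to0$ as $\eta\to0$.

\emph{Step 2: compressions as drifts.} Insert at each $t_i$ two auxiliary time intervals of length $\vartheta$. On each of them let $k(t)$ increase smoothly from $0$ to $1$ and be constant near the endpoints. On the first interval take $S=0$, and let $a$ be the velocity field of the flow $(1-k)\mathrm{Id}+k\Phi_i$. Then $a_x\le0$, because $\Phi_i'\le1$. On the second take $a=0$ and
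\[
S=\dot k\,\bigl(s_i^\eta+(\omega_i-\omega_{i-1})\chi(\cdot-X_i)\bigr).
\]
On the original intervals take $a=0$ and $S=0$. Since $\int\nb S\le2D$, Proposition~\ref{prop:visc} applies.

By~\eqref{eq:BVvisc}, the viscous solution satisfies $\no{u_t+au_x-S}\le CD$. Hence the auxiliary intervals perform the update of Step~1 with an $\Lu$ error $O(\vartheta)$. By (S1) and induction, on the original intervals the viscous solution converges in $\Lu$ to $u^\eta$ as $\eps\to0$ and then $\vartheta\to0$. This proves that $\nb{u^\eta(t)}$ and $\nb{u(t)}$ are at most $CD$.

Let $X(t)$ be the trajectory of $a$ through the points $X_i$. Then $a=\dot X$ for $|x-X(t)|\le\eta$. To compare two sets of data, interpolate them linearly with a parameter $\theta\in[0,1]$. Let $\varpi(t)$ pass from $\bar\omega_{i-1}-\omega_{i-1}$ to $\bar\omega_i-\omega_i$, affinely in $k$, on the second auxiliary interval at $t_i$, and be constant elsewhere. With $\chi=\chi(x-X(t))$ we have $\chi_t+a\chi_x=0$. Therefore $h=\partial_\theta u-\varpi\chi$ solves~\eqref{eq:lin} with $\iota=1$. Its source is
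\[
-\bigl(A(u)\varpi\chi-\eps\varpi\chi_x\bigr)_x,
\]
plus $\dot k\,(\bar s_i^\eta-s_i^\eta)$ on the second auxiliary intervals. The displayed term vanishes for $x\ge X(t)$. By~\eqref{eq:BVvisc}, for small $\eps$ it contributes at most $C|\varpi(t)|$ to $\no s+\eps\no{s_x}$. Thus $\no h\le CE$, up to errors that vanish in the limits $\eps\to0$, $\vartheta\to0$, $\eta\to0$. We omit such errors below. Integration in $\theta$ gives the first bound in~(b).

\emph{Step 3: strips.} Consider the strip $J(t)=\,]X(t),X(t)+\eta[$. In it, the relative speed $\tl_j+a-\dot X$ is at most $-1/C$ for $j\le\ell$ and at least $1/C$ for $j>\ell$. Let $\kappa$ increase smoothly from $0$ to $1$, with $\kappa'$ supported in $]0,\eta[$. For $j\le\ell$, test Kato's inequality for~\eqref{eq:comp} with $\kappa(x-X(t))$. This gives
\[
\iint\kappa'|h_j|\le C\iint_{x>X(t)}|\varphi_j|+O(\eps).
\]
For $j>\ell$, testing with $1-\kappa$ gives the same bound with the integral on the right taken over all $x$. The same holds for the components $v_j$ of $u_x$.

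For $x>X(t)$ the sources involve only $s_i^\eta$ and $\bar s_i^\eta$. Moreover $|\Pi h|\le C\sum_{j\le\ell}|h_j|+CD|h|$, and similarly for $u_x$. We can take $\kappa'\ge1/(2\eta)$ on any compact subinterval of $]0,\eta[$. By~\eqref{eq:small} and lower semicontinuity,
\begin{equation}\label{eq:strip}
\begin{gathered}
\frac1\eta\int\tv(u^\eta;J)\,dt\le CD,\qquad\frac1\eta\int\tv(\Pi u^\eta;J)\,dt\le C(D_s+D^2),\\
\frac1\eta\int\!\!\int_J|\Pi u^\eta-\Pi\bar u^\eta|\,dx\,dt\le C(E_s+DE).
\end{gathered}
\end{equation}
To prove~(c), use the strip $]\Gamma,\Gamma+\rho[$ instead, keeping $\Gamma$ constant on the auxiliary intervals. There $a=0$, and the relative speeds obey the same bounds.

\emph{Step 4: the trace.} Let $m^\eta(t)$ be the mean of $u^\eta(t)$ over $J(t)$. In the coordinate $x-X_i$, the updates do not change $u^\eta$ on this strip. Hence it is a weak solution there on the whole time interval, with zero initial value. It follows that
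\[
\nb{m^\eta}\le\frac2\eta\int\tv(f(u^\eta);J)\,dt,\qquad
\nb{\Pi m^\eta}\le\frac2\eta\int\tv(\Pi f(u^\eta);J)\,dt .
\]
Since $A(0)$ is diagonal, $\tv(\Pi f(u^\eta);J)\le C\,\tv(\Pi u^\eta;J)+CD\,\tv(u^\eta;J)$. By~\eqref{eq:strip}, $m^\eta$ satisfies the bounds claimed for $m$. Also by~\eqref{eq:strip}, the mean of $f(u^\eta)$ over $J$ differs from $f(m^\eta)$ by $O(\eta)$ in $\Lu(dt)$. By conservation, every $\Lu$ limit of $m^\eta$ satisfies~\eqref{eq:m}. This completes the proof of~(a) and~(b).
\end{proof}

Estimate~(b) can be \emph{localized}. In a trapezoid $p+\beta t<x<q-\beta t$, the function $u$ does not change if the $s_i$ are set to zero outside the trapezoid, and this truncation does not increase $D_s$. So, when $u-\bar u$ or $m-\bar m$ is estimated only inside a trapezoid, $E_s$ may be computed there too. If the trapezoid lies to the right of the points $(t_i,\gamma_i)$, then $u$ in it is independent of the $\gamma_i$ and $\omega_i$.

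\begin{lemma}\label{lem:RP}
Let $\omega,w,g_o$ be small.
\begin{enumerate}[(a)]
\item If $\omega_i\equiv\omega$, $s_0=w\ind_{x\ge\gamma_0}$ and $s_i=0$ for $i\ge1$, then, with $R=R(\omega,w)$,
\[
u(t,x)=\omega+\int\ind_{x\ge Y_\xi(t)}\,dR(\xi),\qquad
Y_\xi(t)=\max_{t_j\le t}\bigl(\gamma_j+\xi(t-t_j)\bigr),
\]
and $m\equiv R(0)$.
\item The equation $\omega=\Theta\bigl(\Pi R(\omega,w)(0),g_o\bigr)$ has a unique solution $\omega=\mathbf m(w,g_o)$ in $\mathcal B$. It is the only state in $\mathcal B$ such that $b(\omega)=g_o$ and $R(\omega,w)$ has no waves of the first $\ell$ families.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A reset replaces $Y_\xi$ by $\max(Y_\xi,\gamma_i)$. Between resets, $\dot Y_\xi=\xi$ and $Y_\xi$ is continuous and strictly increasing in $\xi$. Since $d(f\circ R)=\xi\,dR$, the formula defines a weak solution. Its jumps are those of $R$, so it is a trajectory of $\cS$ by (S3). For $t\in\,]t_i,t_{i+1}[$, the difference $Y_\xi(t)-\gamma_i$ has the sign of $\xi$. Hence $m=R(0)$.

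(b) Apply Proposition~\ref{prop:reset} to one step of the scheme in~(a), truncating $s_0$ far to the right. We get
\begin{align*}
|\Pi R(\omega,w)(0)|&\le C(|w|+|\omega|^2),\\
|\Pi R(\omega,w)(0)-\Pi R(\bar\omega,w)(0)|&\le C(|w|+|\omega|+|\bar\omega|)\,|\omega-\bar\omega| .
\end{align*}
The equation is therefore a fixed point problem for a contraction. It is equivalent to the two conditions $b(\omega)=g_o$ and $\Pi\bigl(R(\omega,w)(0)-\omega\bigr)=0$. By (S2), the latter means that $\sigma_1=\dots=\sigma_\ell=0$.
\end{proof}

We can now define the \emph{approximate solutions} of~\eqref{eq:H}. In~\eqref{eq:scheme} take $\gamma_i=\gamma(t_i)$, $s_0=u_o\ind_{x\ge\gamma_0}$, a small $\omega_0$, and, for $i\ge1$,
\begin{equation}\label{eq:feedback}
s_i=\ind_{x\ge\gamma_i}\int_{t_{i-1}}^{t_i}H\,dt,\qquad
\omega_i=\Theta\Bigl(\frac1\tau\int_{t_{i-1}}^{t_i}\Pi m\,dt,\ g(t_i)\Bigr).
\end{equation}
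Let $u^\tau$ be the resulting function, set to zero for $x<\gamma(t)$. Call $D_i$ the value of $D_s+\sum|\omega_j-\omega_{j-1}|$ up to step $i$. Proposition~\ref{prop:reset}(a) gives $D_i\le C(M+|\omega_0|+D_{i-1}^2)$. If $M+|\omega_0|$ is small, induction yields
\begin{equation}\label{eq:BVtau}
D_i+\tv(u^\tau(t))+\nb m\le C(M+|\omega_0|).
\end{equation}
For two sets of data with the same boundary, Proposition~\ref{prop:reset}(b) and~\eqref{eq:feedback} give
\[
E\le C\Bigl(E_s+\tau|\omega_0-\bar\omega_0|+\tau\sum_{i\ge1}|g-\bar g|(t_i)\Bigr)+CDE .
\]
The last term can be absorbed on the left. Hence
\begin{multline}\label{eq:Liptau}
\no{u^\tau(t)-\bar u^\tau(t)}\le C\Bigl(\no{u_o-\bar u_o}+\int_0^t\no{H-\bar H}\\
+\tau|\omega_0-\bar\omega_0|+\tau\sum_{0<t_i\le t}|g-\bar g|(t_i)\Bigr).
\end{multline}
From any grid time on, an approximate solution is again an approximate solution, with the current $\omega_i$ as $\omega_0$. So~\eqref{eq:Liptau} can be applied from any grid time.

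\medskip
Solutions will be identified by their local behavior. A weak solution in $x>\gamma(t)$ that is $\Lu$ continuous, has uniformly bounded variation and is extended by zero, is Lipschitz continuous in $\Lu$ by the equation. Let $u$ be such a solution with small variation. Suppose that $\dot\gamma(s)$ exists, and put $v=u(s)$ and $w=v(\gamma(s)+)$. Define
\[
U_y=R\bigl(v(y-),v(y+)\bigr)\quad\text{for }y>\gamma(s),\qquad U_{\gamma(s)}=R\bigl(\mathbf m(w,g(s)),w\bigr).
\]
We say that $u$ is \emph{regular at $s$} if, for all $y\ge\gamma(s)$ and all $\gamma(s)\le p<q\le\infty$,
\begin{gather}
\lim_{h\to0+}\frac1h\int_{|x-y|<\beta h,\ x>\gamma(s+h)}\Bigl|u(s+h,x)-U_y\Bigl(\frac{x-y}h\Bigr)\Bigr|\,dx=0,\label{eq:R1}\\
\limsup_{h\to0+}\frac1h\int_0^h\tv\bigl(u(s+t);\,]p+\beta t,q-\beta t[\,\bigr)^2dt\le C\,\tv\bigl(v;\,]p,q[\,\bigr)^2 .\label{eq:R2}
\end{gather}

\begin{lemma}\label{lem:compare}
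Let $u,\bar u$ be weak solutions with the same $H,g,\gamma$. If both are regular at $s$ and $u(s)=\bar u(s)$, then $\no{u(s+h)-\bar u(s+h)}=o(h)$.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose $\gamma(s)=y_0<\dots<y_k<y_{k+1}=\infty$ such that $V_j:=\tv(v;\,]y_j,y_{j+1}[)\le\eta$ for all $j$. By~\eqref{eq:R1}, the cones at the points $y_j$ contribute $o(h)$. Let $I_j(t)=\,]y_j+\beta t,y_{j+1}-\beta t[$ and $A_j=A(v(y_j+))$. Then
\[
(\partial_t+A_j\partial_x)(u-\bar u)=\partial_x\bigl(A_ju-f(u)\bigr)-\partial_x\bigl(A_j\bar u-f(\bar u)\bigr).
\]
Put $V_j(t)=\tv(u(s+t);I_j(t))$. By $\Lu$ continuity, $|u(s+t)-v(y_j+)|\le V_j(t)+V_j+o(1)$ on $I_j(t)$. The first measure on the right therefore has mass at most $CV_j(t)\bigl(V_j(t)+V_j+o(1)\bigr)$ on $I_j(t)$, and likewise the second. Integrating along the characteristics of $A_j$ and using~\eqref{eq:R2}, we see that $I_j(h)$ contributes at most $ChV_j^2+o(h)$. Finally $\sum V_j^2\le\eta\,\tv(v)$, and $\eta$ is arbitrary.
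\end{proof}

\begin{lemma}\label{lem:ae}
A weak solution as above satisfies conditions 2 and 3 of Definition~\ref{def:sol} if and only if it is regular at a.e.~time.
\end{lemma}

\begin{proof}
The function $u$ is $\BV$ in $(t,x)$. Hence, for a.e.~$s$, every point $(s,y)$ with $y>\gamma(s)$ is a point of approximate continuity or of approximate jump. The rescalings $u(s+ht,y+hx)$ are uniformly Lipschitz in $t$ with respect to the $\Lu$ distance, so they converge on every time slice. Their limit is thus a single jump from $v(y-)$ to $v(y+)$, possibly trivial, whose speed is less than $\beta$ in absolute value. By (S1) and (S3), \eqref{eq:R1} holds at $y$ exactly when this jump is Liu admissible.

Assume also that $\dot\gamma(s)$ exists and that $s$ is a Lebesgue point of $V(t)=\tv(u(t);\,]\gamma(t),\infty[)$. Then $V(s+t)\to V(s)$ as $t\to0+$ within a set $\mathcal T$ of density one at $0$. Let $I(t)=\,]p+\beta t,q-\beta t[$ if $p>\gamma(s)$, and $I(t)=\,]\gamma(s+t),q-\beta t[$ if $p=\gamma(s)$. Apply lower semicontinuity of the variation to the rescalings in the cones at those of $p,q$ that are interior points, and to $u(s+t)$ on the remaining intervals outside $I(t)$. The lower limit of the variation outside $I(t)$ is then at least $V(s)-\tv(v;\,]p,q[)$. Consequently
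\[
\limsup_{t\to0,\ t\in\mathcal T}\tv(u(s+t);I(t))\le\tv(v;\,]p,q[\,),
\]
which gives~\eqref{eq:R2}.

Now take $p=\gamma(s)$ and let $q\downarrow p$. We find that $u(s+t)\to w$ uniformly on $]\gamma(s+t),\gamma(s)+\beta t[$ as $t\to0$ in $\mathcal T$. By Lipschitz continuity in time, \eqref{eq:R1} holds at $y=\gamma(s)$ with the constant $w$ in place of $U_y$. So~\eqref{eq:R1} itself holds there exactly when $U_{\gamma(s)}(\xi)=w$ for $\xi>\dot\gamma(s)$. By Lemma~\ref{lem:RP}(b), this is condition~3.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\tau_\nu\to0$, and let curves $\gamma^\nu$ satisfying~($\boldsymbol\gamma$) converge uniformly to $\gamma$. Let $v_o\in\Lu$ have small variation. Let $u^\nu$ be the approximate solution with step $\tau_\nu$ and boundary $\gamma^\nu$, started from $v_o$ and $\omega_0=0$ at the first grid time not before $s_o$. Then a subsequence converges in $\Lu$, uniformly in time, to a weak solution $z$ with $z(s_o)=v_o\ind_{x\ge\gamma(s_o)}$. Every such limit is regular at each $s\in[s_o,T[$ where $\dot\gamma(s)$ exists.
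\end{lemma}

\begin{proof}
By~\eqref{eq:BVtau} and the equation, $\no{u^\nu(t)-u^\nu(t')}=O(|t-t'|+\tau_\nu)$. Localized comparison with the zero solution shows that the tails of $u^\nu(t)$ are uniformly small. Helly's theorem gives the limit $z$, which is a weak solution by~\eqref{eq:scheme} and~\eqref{eq:feedback}. We may also assume that the step functions $\omega^\nu$ and the traces $m^\nu$ converge in $\Lu$ to $\BV$ functions $\omega$ and $m$. By~\eqref{eq:feedback},
\begin{equation}\label{eq:fix}
\omega=\Theta(\Pi m,g)\quad\text{a.e.}
\end{equation}

Let $v=z(s)$. We make three comparisons. Each uses the localized form of Proposition~\ref{prop:reset}(b) from the first grid time not before $s$, followed by the limit $\nu\to\infty$.

First compare $u^\nu$ with its own space translates, in a trapezoid whose base lies strictly inside $]p,q[$. Dividing by the shift and letting it tend to $0$ gives
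\[
\tv\bigl(z(s+t);\,]p+\beta t,q-\beta t[\,\bigr)\le C\,\tv(v;\,]p,q[\,)+C\int_s^{s+t}\tv(H).
\]
This implies~\eqref{eq:R2}.

Next, for $y>\gamma(s)$, compare $u^\nu$ with the Riemann solution $U_y$ in the trapezoid with base $]y-2\beta h,y+2\beta h[$. The initial discrepancy is $o(h)$ and the source contributes $O(h^2)$. This gives~\eqref{eq:R1} at $y$.

Finally, in the region $x<\gamma(s)+2\beta h-\beta(t-s)$, compare $u^\nu$ with the scheme of Lemma~\ref{lem:RP}(a) that has the same boundary points and the states $\omega_*=\omega(s+)$ and $w=v(\gamma(s)+)$. In the limit, the quantity $E$ on $[s,s+h]$ is at most
\[
\int_{\gamma(s)}^{\gamma(s)+2\beta h}|v-w|\,dx+\int_s^{s+h}|\omega-\omega_*|\,dt+O(h^2)=o(h).
\]
The estimate on the traces gives $\Pi m(s+)=\Pi R(\omega_*,w)(0)$. By~\eqref{eq:fix}, $\omega_*=\mathbf m(w,g(s))$. Moreover $Y_\xi(s+h)$ converges to
\[
\max_{s\le t\le s+h}\bigl(\gamma(t)+\xi(s+h-t)\bigr)=\gamma(s)+h\max(\xi,\dot\gamma(s))+o(h),
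\]
uniformly for $|\xi|\le\beta$. This proves~\eqref{eq:R1} at $y=\gamma(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Choose $\delta_1$ so small that the preceding results apply to approximate solutions started from data of size $2\delta_1$, and to their restarts. Then choose $\delta$ much smaller than $\delta_1$.

\emph{Existence.} Apply Lemma~\ref{lem:limit} with $s_o=0$ and $v_o=u_o$. The limit is a solution by Lemma~\ref{lem:ae}. The bounds in~1) follow from~\eqref{eq:BVtau} and the equation.

\emph{Uniqueness and 4).} Let $u$ be any solution with variation at most $\delta_1$, and take any sequences $\tau_\nu,\gamma^\nu$ as in Lemma~\ref{lem:limit}. Let $u_s^\nu$ be the approximation started at time $s$ from $u(s)$. By~\eqref{eq:Liptau}, for $s<s'<t$,
\begin{equation}\label{eq:tel}
\limsup_\nu\no{u_s^\nu(t)-u_{s'}^\nu(t)}\le C\limsup_\nu\no{u_s^\nu(s')-u(s')}=O(s'-s).
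\end{equation}
Extract a subsequence along which $u_s^\nu$ converges for every rational $s$. By~\eqref{eq:tel}, it converges for every $s$ to a limit $z_s$, and $s\mapsto z_s(t)$ is Lipschitz in $\Lu$. By Lemmas~\ref{lem:ae} and~\ref{lem:limit}, for a.e.~$s$ both $u$ and $z_s$ are regular at $s$. Lemma~\ref{lem:compare} and~\eqref{eq:tel} then give
\[
\no{z_{s+h}(t)-z_s(t)}\le C\no{z_s(s+h)-u(s+h)}=o(h).
\]
So $z_s(t)$ does not depend on $s$. Letting $s\to t$ gives $z_0(t)=u(t)$.

The same argument applies to any subsequence. Hence the whole sequence of approximations started from $u_o$ converges to $u$, and this proves uniqueness. To obtain~4), choose $\tau_\nu$ so small that the $\nu$-th approximation is within $1/\nu$ of the exact solution with boundary $\gamma^\nu$.

\emph{Proof of 2).} If $\gamma=\bar\gamma$, let $\tau\to0$ in~\eqref{eq:Liptau}. It remains to change the boundary alone. Put $d_i=(\bar\gamma-\gamma)(t_i)$ and $d_{-1}=0$. For $j\ge-1$, consider the approximation with the nondecreasing boundary points $\gamma(t_i)+d_{\min(i,j)}$. The approximations with indices $j-1$ and $j$ agree before $t_j$ and have the same $\omega_j$. From $t_j$ on, their boundaries differ by the constant $d_j-d_{j-1}$. Translate one of them by this amount, apply~\eqref{eq:Liptau} from time $t_j$, and translate back. By~\eqref{eq:BVtau} and the bound on $\int\tv(H)$, their distance is at most $C|d_j-d_{j-1}|$. Summing over $t_j\le t$ and letting $\tau\to0$ gives~\eqref{eq:Lip}.

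\emph{Proof of 3).} Let $d=\bar\gamma-\gamma$. Dividing $[0,t]$ into $N$ equal intervals, we get
\[
\int_0^t|\dot d|\le2N\rho+\frac tN\,\tv(\dot d).
\]
Optimizing over $N\ge1$ proves the H\"older estimate.

Now let both curves be non characteristic. Then so is $\Gamma=\max(\gamma,\bar\gamma)$. By lower semicontinuity, Proposition~\ref{prop:reset}(c) holds for $u$ along both $\gamma$ and $\Gamma$, with $D\le CM$. By the equation, the mean of $u(t)$ over $]\Gamma(t),\Gamma(t)+\eta[$ therefore has variation in $t$ at most $CM$, for every $\eta>0$. Hence $g_\Gamma(t)=b\bigl(u(t,\Gamma(t)+)\bigr)$ satisfies $\nb{g_\Gamma}\le CM$, and
\[
\int_0^t|g_\Gamma-g|\le C\int_0^t\tv\bigl(u;\,]\gamma,\gamma+2\rho[\,\bigr)\le CM\rho .
\]
The function $u\ind_{x\ge\Gamma}$ solves~\eqref{eq:H} with boundary $\Gamma$ and datum $g_\Gamma$, and it differs from $u$ by at most $CM\rho$ in $\Lu$. The same holds for $\bar u$. After reducing $\delta$, we may apply~\eqref{eq:Lip} to these two restrictions, which have the same boundary. This reduction is taken from~\cite{CG}, and it completes the proof.
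\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We return to the original coordinates. Write $u=(p,\,z+p^2/2,\,q)$ and let
\[
f(u)=\Bigl(qp^2-p^4,\ z+\tfrac23qp^3-\tfrac45p^5,\ 2q\Bigr).
\]
The eigenvalues at $0$ are $0,1,2$. Fix a small $\sigma>0$. Where $q\equiv\sigma^2$, the function $p$ solves the scalar law with flux $\phi(p)=p^2(\sigma^2-p^2)$, and Liu's condition is Oleinik's chord condition. Away from the shocks of $p$ we have $z_t+z_x=0$. Across a shock from $p_l$ to $p_r$ with speed $s$, the jump of $z$ is
\begin{equation}\label{eq:J}
J(p_l,p_r)=\frac1{1-s}\Bigl(\int_{p_l}^{p_r}\phi\,dp-(p_r-p_l)\frac{\phi(p_l)+\phi(p_r)}2\Bigr).
\end{equation}

Let $\nu=\sigma/N$, $p_1=-\sigma+\nu$ and $p_2=-\sigma-\nu$. Below, $N$ is large and $O(\cdot)$ may depend on $\sigma$. Taking convex envelopes of $\phi$, we find the following scalar Riemann solutions.
\begin{itemize}
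\item From $p_1$ to $\sigma$: a shock to $p_*=-\nu+O(\nu^2)$ with speed $-\kappa=\phi'(p_*)$, then a rarefaction to $0$, then a stationary shock to $\sigma$. Here $\kappa=2\sigma^2\nu+O(\nu^2)$.
\item From $p_2$ to any $p\in[p_*,0]$: a single shock with speed $2\sigma^2\nu+O(\nu^2)<3\kappa$.
\item From $p_2$ to $\sigma$: a single shock with speed $\sigma^2\nu+O(\nu^2)<\kappa$.
\end{itemize}
Since $\phi$ is even and $\phi(p_2)=-2\sigma^3\nu+O(\nu^2)$, formula~\eqref{eq:J} gives
\begin{equation}\label{eq:gap}
J(p_2,\sigma)-J(p_2,p)-J(0,\sigma)=\sigma^4\nu+O(\nu^2)\qquad\text{for }p\in[p_*,0].
\end{equation}

Let $u_o$ be given by $(p,z,q)=(\sigma,0,\sigma^2)$ on $[0,2[$, and be zero elsewhere. The Riemann fan at $x=2$ does not meet the waves described below before time $1$. Divide $[0,1]$ into $N$ periods of length $2\theta=1/N$. The datum $g_N$ has $z=0$ and $q=\sigma^2$, with $p=p_1$ in the first half of each period and $p=p_2$ in the second. Let $\bar\gamma_N(t)=\kappa t$. Let $\gamma_N(0)=0$, with $\dot\gamma_N=-\kappa$ in the first halves and $\dot\gamma_N=3\kappa$ in the second halves. Then
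\[
\sup|\gamma_N-\bar\gamma_N|=\kappa/N\asymp N^{-2},\qquad d_1(\gamma_N,\bar\gamma_N)=2\kappa\asymp N^{-1},
\]
and the norms in the statement are at most an absolute constant times $\sigma$.

With the boundary $\bar\gamma_N$, no $p$-wave enters the domain, so $p=\sigma$. During the second halves, the trace of $z$ is $J(p_2,\sigma)$.

With the boundary $\gamma_N$, each period begins by releasing the centered rarefaction from $p_*$ to $0$ and the stationary shock from $0$ to $\sigma$. The boundary follows the left edge of the rarefaction for a time $\theta$. It then sweeps back through the rarefaction and reaches the stationary shock after a further time $\theta/3$. For the rest of the period, $p=\sigma$.

In both cases, the trace of $z$ is the sum of the jumps~\eqref{eq:J} over the shocks held at the boundary, and $z$ is continued along the lines of speed $1$. Each period adds at most $C\nu$ to its variation, apart from the jump across the stationary shock while that shock is in the domain. We thus obtain solutions in the sense of Definition~\ref{def:sol} with variation at most $C\sigma$. By uniqueness, they are $\bar u_N$ and $u_N$.

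Consider a line of speed $1$ that leaves $\gamma_N$ during one of the sweeps of length $\theta/3$. After crossing the stationary shock, it carries in $u_N$ the value $z=J(p_2,p)+J(0,\sigma)$ for some $p\in[p_*,0]$. It meets $\bar\gamma_N$ within a time $O(\kappa\theta)$, hence in the same half period. So in $\bar u_N$ it carries $z=J(p_2,\sigma)$. At $t=1$ these lines fill a set of measure $(1-3\kappa)/6$. By~\eqref{eq:gap},
\[
\no{u_N(1)-\bar u_N(1)}\ge\frac{\sigma^5}{7N}
\]
for large $N$. The matching upper bound is~\eqref{eq:Lip}.
\end{proof}

\section{The Non Local Source Term}\label{sec:source}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce the constants $\delta,\delta_1$ of Theorem~\ref{thm:H} so that $L\delta\le\delta_1\le\delta_o$. The space $\mathcal X=\mathbf C^0([0,T];\mathcal U_{L\delta})$ is complete, by lower semicontinuity of the variation. For $w\in\mathcal X$, the source $H(t)=G(w(t))$ satisfies~($\boldsymbol H$), and $M\le\delta$. Let $\mathcal Fw\in\mathcal X$ be the corresponding solution of~\eqref{eq:H}. By~\eqref{eq:Lip},
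\[
\no{\mathcal Fw(t)-\mathcal F\bar w(t)}\le LL_1\int_0^t\no{w-\bar w}.
\]
Hence an iterate of $\mathcal F$ is a contraction, and the fixed point of $\mathcal F$ solves~\eqref{eq:BL}. It is Lipschitz in time by Theorem~\ref{thm:H}.

Any solution $u$ of~\eqref{eq:BL} with values in $\mathcal U_{\delta_1}$ is the solution given by Theorem~\ref{thm:H} for $H=G(u)$. Apply~\eqref{eq:Lip} to two such solutions and use
\[
\no{G(u)-\bar G(\bar u)}\le L_1\no{u-\bar u}+\no{G(\bar u)-\bar G(\bar u)} .
\]
Gronwall's lemma gives uniqueness and~ii). It also gives the variants in~3), since the quantities replacing $d_t$ are nondecreasing in $t$.

Finally, let $\gamma^\nu\to\gamma$ uniformly. Let $u^\nu$ solve~\eqref{eq:BL} with boundary $\gamma^\nu$, and let $w^\nu$ solve~\eqref{eq:H} with boundary $\gamma^\nu$ and $H=G(u)$. Then $w^\nu\to u$ by~4) of Theorem~\ref{thm:H}, while
\[
\no{u^\nu(t)-u(t)}\le\no{w^\nu(t)-u(t)}+LL_1\int_0^t\no{u^\nu-u}.
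\]
By Gronwall's lemma, $u^\nu\to u$ in $\mathbf C^0([0,T];\Lu)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{A} D.~Amadori. Initial-boundary value problems for nonlinear systems of conservation laws. \emph{NoDEA}, 4:1--42, 1997.

\bibitem{AC} D.~Amadori and R.~M. Colombo. Continuous dependence for $2\times2$ conservation laws with boundary. \emph{J. Differential Equations}, 138:229--266, 1997.

\bibitem{AB} F.~Ancona and S.~Bianchini. Vanishing viscosity solutions of hyperbolic systems of conservation laws with boundary. In \emph{WASCOM 2005}, pages 13--21. World Scientific, 2006.

\bibitem{AMS} F.~Ancona, A.~Marson, and L.~V. Spinolo. Existence of vanishing physical viscosity solutions of characteristic initial-boundary value problems for systems of conservation laws. arXiv:2401.14865.

\bibitem{BM} E.~Baitenov and S.~Modena. The cost functional for hyperbolic systems of conservation laws. arXiv:2611.30664.

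\bibitem{BB} S.~Bianchini and A.~Bressan. Vanishing viscosity solutions of nonlinear hyperbolic systems. \emph{Ann. of Math.}, 161:223--342, 2005.

\bibitem{B} A.~Bressan. \emph{Hyperbolic Systems of Conservation Laws}. Oxford University Press, 2000.

\bibitem{BDL} A.~Bressan and C.~De~Lellis. A remark on the uniqueness of solutions to hyperbolic conservation laws. \emph{Arch. Ration. Mech. Anal.}, 247:106, 2023.

\bibitem{BG} A.~Bressan and G.~Guerra. Unique solutions to hyperbolic conservation laws with a strictly convex entropy. \emph{J. Differential Equations}, 387:432--447, 2024.

\bibitem{CG} R.~M. Colombo and G.~Guerra. On general balance laws with boundary. \emph{J. Differential Equations}, 248:1017--1043, 2010. arXiv:0810.5246.

\bibitem{CR} R.~M. Colombo and M.~D. Rosini. Well posedness of balance laws with boundary. \emph{J. Math. Anal. Appl.}, 311:683--702, 2005.

\bibitem{Cop} W.~A. Coppel. \emph{Dichotomies in Stability Theory}. Lecture Notes in Mathematics 629. Springer, 1978.

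\bibitem{DM} C.~Donadello and A.~Marson. Stability of front tracking solutions to the initial and boundary value problem for systems of conservation laws. \emph{NoDEA}, 14:569--592, 2007.

\bibitem{DL} F.~Dubois and P.~LeFloch. Boundary conditions for nonlinear hyperbolic systems of conservation laws. \emph{J. Differential Equations}, 71:93--122, 1988.

\bibitem{KMOV} M.-J. Kang, J.~Meng, H.~Oh, and A.~F. Vasseur. Weak-BV stability of inflow and outflow problems for the isentropic Euler system. arXiv:2610.03236.

\end{thebibliography}}

\end{document}
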